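\documentclass[cleveref,a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ph}{ph}
\hideLIPIcs
\nolinenumbers

\title{Planar Graphs have $p$-Centered Colourings with $p^{5/2+o(1)}$ Colours}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
Centered colourings were introduced by Ne\v{s}et\v{r}il and Ossona de Mendez, and they characterise graph classes of bounded expansion.
Pilipczuk and Siebertz [SODA 2019] found $p$-centered colourings of planar graphs with $O(p^{19})$ colours.
D\k{e}bski, Felsner, Micek and Schr\"oder [SODA 2020] reduced this to $O(p^3\log p)$ by means of product structure, and gave a lower bound of $\Omega(p^2\log p)$.
We show that $p^{5/2+o(1)}$ colours suffice.
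The same bound holds on every fixed surface.
\end{abstract}

\section{Introduction}

Centered colourings \cite{NOdM} are one of the basic decomposition tools for sparse graphs.
Like the contraction sequences behind twin-width \cite{BKTW}, they underlie algorithms for subgraph isomorphism and first-order model checking.

A vertex colouring of a graph $G$ is \emph{$p$-centered} if every connected subgraph of $G$ receives more than $p$ colours, or has a colour which occurs in it exactly once.
The least number of colours in such a colouring is denoted by $\chi_p(G)$.

\smallskip
The first polynomial bound for planar graphs, $O(p^{19})$, is due to Pilipczuk and Siebertz~\cite{PS}.
Their proof led to the product structure theorem \cite{DJMMUW}, from which D\k{e}bski et al.~\cite{DFMS} derived the bound $O(p^3\log p)$.
The latter paper also gives planar graphs that need $\Omega(p^2\log p)$ colours, and conjectures this to be the right order.
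Hodor, La, Micek and Rambaud \cite{HLMR} have since determined the growth of $\chi_p$ in proper minor-closed classes up to a factor $O(p)$.
For planar graphs, this factor is the whole gap.

The factor $p$ arises from colouring the layers of a BFS layering periodically, which is what the path in the product structure calls for.
For twin-width, Hlin\v{e}n\'y \cite{H} showed that much can be gained by replacing product structure with a recursion along BFS paths designed for the parameter at hand (see also \cite{HJ}).
We take this approach to centered colourings, where it improves the exponent.

\begin{theorem}\label{thm:planar}
For every $\varepsilon>0$, every planar graph $G$ satisfies $\chi_p(G)=O_\varepsilon(p^{5/2+\varepsilon})$.
\end{theorem}
\begin{theorem}\label{thm:genus}
For every $\varepsilon>0$, every graph $G$ of Euler genus $g$ satisfies $\chi_p(G)=O_\varepsilon(gp^{2+\varepsilon}+p^{5/2+\varepsilon})$.
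\end{theorem}

In particular, planar graphs need polynomially fewer colours than graphs of treewidth~$3$, which can need $\binom{p+3}{3}$ \cite{DFMS}.
The proofs in \cite{PS,DFMS} exhibit one vertex whose colour is forbidden everywhere else in the subgraph.
We do so only when this is cheap.
Otherwise we find about $\sqrt p$ candidates whose colours may be reused, and show that a subgraph with $p$ colours cannot reach second copies of all of them.

Several ingredients are borrowed.
Cutting along cycles made of two vertical BFS paths follows \cite{PS,DJMMUW,H}.
Binary ranking along a path is standard, and random colouring of a bounded-degree structure was used for this problem in \cite{DFMS}.
The layered induction in \Cref{clm:balance} is the usual analysis of greedy load balancing \cite{ANR}.

\section{Proving the bound for planar graphs}

Let $G$ be a connected planar graph.
All distances are measured in $G$, and the \emph{weak diameter} of a subgraph is the largest distance between two of its vertices.
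We use two known results.

\begin{theorem}[planar graphs have Assouad--Nagata dimension at most $2$; \cite{JL,BBEGLPS}]\label{thm:nagata}
There is an absolute constant $c_0$ with the following property.
For every integer $w\ge1$, the set $V(G)$ has a partition into three classes, each split into \emph{clusters} of weak diameter at most $c_0w$, such that distinct clusters of one class are at distance greater than $w$.
\end{theorem}

The second is the Lov\'asz local lemma \cite{EL}, in the following form.
Suppose that finitely many events each depend on at most $D$ of a family of independent variables.
If, for every variable, the probabilities of the events depending on it sum to at most $1/(8D)$, then all the events can be avoided.

Fix an integer $n\ge12$, and let $r$ be a multiple of $4$ which is sufficiently large in terms of~$n$.
Put
\[
k=r^n,\quad p=k^2,\quad m=pr,\quad P=pr^3,\quad L=kr^7,\quad h=(n+2)k,
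\]
and fix a prime $q$ with $kr^{12}\le q\le2kr^{12}$.
Thus $r=p^{1/(2n)}$ exceeds every polylogarithmic factor that occurs below.
For an integer $i\geq1$, let $\val(i)$ be the largest $a\le n$ such that $r^a$ divides~$i$.

\subparagraph{The decomposition.}
Fix a vertex $g_0$.
We remove all other vertices by a recursion on \emph{regions}, which are connected induced subgraphs $U$ with $G-U$ connected.
The regions of \emph{phase}~$0$ are the components of $G-g_0$.
The \emph{height} of a vertex $v$ in $U$ is $\hgt(v)=\dist(v,G-U)$, and the vertices of height $1$ form the \emph{rim} of $U$.

A region $U$ is processed in \emph{steps} at \emph{times} $\tau=0,1,\dots$.
A step operates on a connected induced subgraph $R\subseteq U$ that meets the rim, and removes from it a sequence of paths $W_1,\dots,W_N$ called \emph{walls}.
Each remaining component that meets the rim gets its own step at time $\tau+1$.
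Each other remaining component is a region of the next phase.
At time $0$ we have $R=U$, and the only wall is a single rim vertex.
In every step we write $\lambda(v)=\dist(v,G-R)$, so $\lambda(v)\le\hgt(v)$.

Consider a step at time $\tau\ge1$.
If $k\nmid\tau$, put $D_\tau=2hr^{\val(\tau)}$ and $B=\emptyset$.
If $\tau=\rho k$, call the step \emph{full} and put $D_\tau=\infty$ and
\[
B=\{v\in R:\ \lambda(v)\le k,\ \hgt(v)\ge\theta_\rho+\lambda(v)\},
\qquad\text{where }\theta_\rho=(n+1-\val(\rho))k .
\]
Contract $G-U$ to a vertex $s$ and $U-R$ to a vertex $y$.
These two vertices are adjacent because of the step at time $0$.
Take a BFS forest of the resulting plane graph rooted at $\{s,y\}$; it consists of the \emph{$s$-tree} and the \emph{$y$-tree}.
The set $B$ lies in the $y$-tree, and $B\cup\{y\}$ is closed under taking parents.

Some simple closed curve crosses exactly the edges between the two trees, once each.
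List these edges along the curve as $sy,e_1,e_2,\dots$.
Let $C_i$ be the cycle formed by $sy$, $e_i$ and two tree paths, and let $\Delta_i$ be the closed disc bounded by $C_i$ that contains the initial arc of the curve.
For $i<j$, the edge $e_i$ lies in $\Delta_j$, and a path towards a root stays on $C_j$ once it reaches it.
Hence $\Delta_1\subseteq\Delta_2\subseteq\cdots$.

Call $C_i$ \emph{eligible} if $\lambda\le D_\tau$ on it.
Choose the first eligible cycle as a \emph{primary} one.
Then choose its \emph{partner}, the last eligible cycle that shares a vertex of $R-B$ with it (possibly itself).
The next eligible cycle after the partner is primary again, and so on.
The walls are the paths $C_i-\{s,y\}$ of the chosen cycles, in this order.

Every wall starts next to $y$ and ends in the rim.
So, by induction, the sets that we contract are connected.
Every full step removes a rim vertex, and hence the recursion ends.
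A wall has at most two vertices with any given value of $\lambda$.

The \emph{position} of $v\in R$ is the index of the first wall through $v$, if there is one, and otherwise the number of chosen discs that do not contain $v$.
It is constant on each remaining component.

\begin{claim}\label{clm:walls}
The following hold in every step, with $\tau\geq1$ in (b) and (c).
\begin{enumerate}[(a)]
\item A vertex outside $B$ lies on at most three walls.
If a connected subgraph $H\subseteq R$ meets a wall, then the indices of the walls it meets form an interval $J(H)=[a,b]$, and all its vertices have positions in $[a-1,b]$.
\item Every path in $R$ with $\lambda\le D_\tau$ that joins the rim to $B$, or to a neighbour of $y$, meets a wall.
\item If the step is full and $R'$ is a remaining component that meets the rim, then all vertices of $R'$ in the $y$-tree descend from one child of $y$.
\end{enumerate}
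\end{claim}
\begin{claimproof}
Part (a) holds because the discs are nested and the primary walls are pairwise disjoint outside $B$.

Let $C_i$ be primary with partner $C_j$, where $j>i$, and let $w\in R-B$ lie on both.
Their \emph{strip} is the set of vertices in the interior of $\Delta_j$ and outside $\Delta_i$.
At each proper ancestor of $w$ the two cycles use the same two edges, so the discs coincide near it.
Hence no such ancestor has a neighbour in the strip.
If $w$ is in the $s$-tree, the strip therefore avoids the rim.
If $w$ is in the $y$-tree, the strip contains no neighbour of $y$.
In this case it also avoids $B$, since the parent of a topmost vertex of $B$ in the strip would be a proper ancestor of $w$.

Suppose that a path as in (b) avoids the walls.
Extended to $s$ and $y$, it uses an edge $e_l$ that has an end on the path and whose cycle is eligible but not chosen.
So the path lies in a strip, which contradicts the previous paragraph.

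In (c), suppose that $R'$ meets the $y$-tree.
In the same way $R'$ lies in a strip, and the corresponding vertex $w$ is in the $y$-tree.
A tree path from $R'$ to $y$ must meet $C_i\cup C_j$ before reaching $y$, and so it passes through the same child of $y$ as the tree path from $w$.
\end{claimproof}

For $v\in U$, let $t_U(v)$ be the last time at which $v$ belongs to the graph $R$ of a step of $U$.
The \emph{round} of $v$ in $U$ is $\lfloor t_U(v)/k\rfloor$.
Applied to full steps, \Cref{clm:walls}(b) gives two facts.
\begin{enumerate}[(F1)]
\item Every vertex $v$ in the set $B$ of a step at time $\tau$ has $t_U(v)=\tau$.
\item If $u,v\in U$ are adjacent, then no multiple of $k$ lies strictly between $t_U(u)$ and $t_U(v)$.
In particular, these times differ by at most $k$, and the rounds by at most $1$.
\end{enumerate}

The \emph{own} step of $v\ne g_0$ is the step that removes it.
We write $\ph(v)$ for its phase, and call the value $\delta(v)$ of $\lambda(v)$ in this step the \emph{depth} of $v$.
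There are three \emph{kinds} of vertices.
A vertex is a \emph{rim} vertex if it lies in the rim of the region of its own step, a \emph{core} vertex if it lies in the set $B$ of its own step, and \emph{ordinary} otherwise.
The whole rim of a region is removed in the phase of that region.
So the phases of adjacent vertices differ by at most $1$, and if they differ, the later vertex is a rim vertex.

A step of $U$ at time $\tau$ is \emph{recent} for $v$ if its graph contains $v$, the phase of $U$ exceeds $\ph(v)-m$, and $\tau>t_U(v)-kL$.

\subparagraph{Labels.}
We attach to each vertex a bounded number of slowly varying coordinates.

\begin{claim}\label{clm:coord}
There are $O_n(1)$ \emph{coordinates} $V(G-g_0)\to\{0,\dots,p^2\}$, each changing by at most $2$ along an edge, with the following properties.
\begin{enumerate}[(a)]
\item For $D\le p^2$, a connected subgraph of $G-g_0$ of weak diameter at least $D$ has at least $D/r^2$ distinct coordinate vectors.
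\item One coordinate equals $\dist(\delta(v),2k\mathbb Z)$ at every $v$ with $\delta(v)\ge k$.
\item For every full step, some coordinate equals $\delta$ on the core vertices of that step.
\item One coordinate equals $\ph(v)-\ph(z)$ whenever $z$ is a core vertex and $\dist(v,z)\le k/4$.
\end{enumerate}
\end{claim}
\begin{claimproof}
(a) For $w=r^0,\dots,r^{4n}$ and each class of \Cref{thm:nagata}, take the distance to that class, truncated at $w$.
We may assume $D>r^2$.
Choose the largest of these $w$ with $(c_0+1)w<D$.
The subgraph meets some cluster and leaves its $w/2$-neighbourhood.
So one coordinate takes at least $w/2\ge D/r^2$ values on it.

In the remaining formulas, a negative or empty maximum is read as $0$.

(b) Take $\max_z\big(\dist(\delta(z),2k\mathbb Z)-\dist(v,z)\big)$ over all $z$ with $\delta(z)\ge k$.
Within one step, $\delta$ is $1$-Lipschitz.
If $v$ and $z$ come from different steps, one of them lies outside the graph of the other's step, so $\dist(v,z)\ge k$.
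Hence $z=v$ attains the maximum.

(c) Group the rounds $\rho$ by $a=\val(\rho)$ and by the parity of $\rho/r^a$.
For each group, take $\max_z(\delta(z)-2\dist(v,z))$ over the core vertices $z$ removed in its rounds.
It suffices to show that two such vertices $v,z$ from different steps cannot have $d=\dist(v,z)<\delta(z)/2$.
Otherwise $v$ lies in the graph of the step of $z$.
It has the same phase as $z$, since core vertices have height greater than $k$.
If $z$ is removed in round $\rho$, then $v$ is removed in round at least $\rho+2r^a$.
In the full step of round $\rho'=\rho+r^a$ we have $\lambda(v)\le d$ and $\hgt(v)\ge\theta_\rho+\delta(z)-d\ge\theta_{\rho'}+d$.
So $v\in B$ there, contrary to (F1).

(d) Take $\max_z\min\{\ph(v)-\ph(z),\,k/2-\dist(v,z)\}$ over all core vertices $z$.
Core vertices of different phases are at distance greater than $k$, and $0\le\ph(v)-\ph(z)\le k/4$ when $\dist(v,z)\le k/4$.
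\end{claimproof}

A vertex $v$ of phase $j$ lies in regions $U_0\supset\dots\supset U_j$.
Its \emph{word} is the sequence of its rounds in $U_0,\dots,U_j$, each taken modulo $L$.
Its \emph{label} consists of its word, its kind and its coordinates.

The \emph{class} of a core vertex $v$ removed at time $\rho k$ is the pair $(\ph(v),\ \rho\bmod L)$.
Write $\ph(v)\bmod m=j_1+qj_2$ with $0\le j_1,j_2<q$, and define the following polynomial over $\mathbb F_q$:
\[
f_v(X)=(\rho\bmod L)+j_1X+j_2X^2 .
\]
We can now state the main lemma.

\begin{lemma}\label{lem:main}
There are a colouring of $G-g_0$ with at most $p^{5/2}r^{45}$ colours, and values $x(v)\in\mathbb F_q$ for the core vertices $v$, such that the following hold for every connected $H\subseteq G-g_0$ with at most $p$ colours.
\begin{enumerate}[(I)]
\item The vertices of $H$ have fewer than $m$ distinct labels.
\item Vertices of the same colour have the same kind.
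Core vertices of the same colour have the same pair $\big(x(v),f_v(x(v))\big)$.
\item For every step whose graph contains $H$ and whose walls meet $H$, one of the following holds.
\begin{enumerate}[(a)]
\item Some vertex of $H$ removed in this step differs in colour from every other vertex of $H$ for which the step is recent.
\item There are at least $q/(7r^4)$ core vertices of this step in $H$, with distinct values of $x$, each of which differs in colour from all other vertices of $H$ removed in this step.
\end{enumerate}
\end{enumerate}
\end{lemma}

By (I), the phases on $H$ differ by less than $m$.
By (I) and \Cref{clm:coord}(a), the weak diameter of $H$ is less than $P$.

Informally, and ignoring powers of $r$, the exponent arises as follows.
The subgraph $H$ passes through about $p$ phases, and through about $p$ steps of its first phase.
Alternative (a) costs $\sqrt p$ colours per step on average, which gives $p^{5/2}$.
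In alternative (b), repeating a candidate colour requires a visit to core vertices of another class.
Such a visit costs $\sqrt p$ labels and repeats at most two of the candidates.

We first derive \Cref{thm:planar} from the lemma.
In the next two claims, $H$ is as in \Cref{lem:main}, and $U$ is the last region that contains $H$.

\begin{claim}\label{clm:time}
The values of $t=t_U$ on $H$ differ by less than $pr^6$.
\end{claim}
\begin{claimproof}
Suppose not.
Let $\tau_0$ be the least value of $t$ on $H$, and put $\tau_1=\tau_0+pr^6$.
Take a path $Q\subseteq H$ that starts at a vertex with $t=\tau_0$ and ends at its first vertex $z$ with $t(z)\ge\tau_1$.
By (F2), distinct rounds on $Q$ are distinct modulo $L$.

For $\tau_0<\tau\le\tau_1$, let $R_\tau$ be the graph of the step at time $\tau$ that contains $z$.
Let $Q_\tau$ be the longest final part of $Q$ inside $R_\tau$.
Call $\tau<\tau_1$ \emph{missed} if $Q_\tau$ avoids the walls of this step.
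If $\tau$ is not missed and $k\nmid\tau$, then (III)(a) holds for $Q_\tau$, and the step is recent for all vertices of $Q_\tau$.
Since the paths $Q_\tau$ are nested, the vertices so obtained have distinct colours.
There are at most $p$ of them, so more than $pr^6/2$ times are missed.

Call a vertex \emph{low} if its height in $U$ is at most $h$.
Cut $Q$ at its low vertices into \emph{segments}, consecutive ones sharing an end.
The first and the last segment are \emph{outer jumps}.
Any other segment is an \emph{inner jump} if its maximum height $W$ exceeds $2h$.
For a jump on which $t$ has minimum $a$ and maximum $b$, define its \emph{shadow} as
\[
[a-(h+1)k,\ b]\ \text{ for an outer jump},\qquad [a-k-rW,\ b]\ \text{ for an inner jump}.
\]

\emph{Every missed time $\tau$ lies in a shadow.}
We have $Q_\tau\subseteq R_{\tau+1}$.
The first vertex $z'$ of $Q_\tau$ is preceded on $Q$ by a vertex with $t<\tau$.
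If the segment containing the edge between them is a jump, we are done.
Otherwise let $O$ be the set of vertices reachable from $z'$ in $R_{\tau+1}$ by paths of height at most $2h$.
By \Cref{clm:walls}(b), $O$ avoids the rim.
It contains the low end of the segment just considered.
Let $v$ be the last low vertex of $Q_\tau$ in $O$.
Let $X$ be the segment that starts at $v$, or the last segment if $v=z$.
By the choice of $v$, the segment $X$ is a jump, and its values $a,b$ satisfy $b\ge t(v)>\tau$.

A shortest path $Y$ from $v$ to the rim has at most $h$ vertices, all low, so it is not contained in $R_{\tau+1}$.
This has the following consequence.
\begin{quote}
$(*)$ Let $\tau<\sigma\le t(v)$ and $h\le W\le\infty$.
Suppose that $v$ is joined to the rim by a path of height at most $W$ in the graph of its step at time $\sigma$.
Then at most $h$ times $\tau'\in(\tau,\sigma)$ have $D_{\tau'}\ge W$.
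\end{quote}
Indeed, at each such time the given path and an initial part of $Y$ join the rim to a neighbour of $y$.
By \Cref{clm:walls}(b), the step removes a vertex of their union.
The given path survives until time $\sigma$, so this vertex belongs to $Y$.

If $X$ is the last segment, then $(*)$ with $\sigma=t(v)$ and $W=\infty$ gives $a\le t(v)\le\tau+(h+1)k$, as required.

So let $X$ be an inner jump of maximum height $W$, with other end $v'$.
Let $\sigma$ be the largest multiple of $k$ below $a$.
If $\sigma\le\tau$, we are done.
Otherwise $X$ lies in a component that remains after a full step at time $\sigma$ and meets the rim.
The tree paths of $v$ and $v'$ in this step have height at most $2h$.
As $O$ avoids the rim, $v$ is in the $y$-tree.
If $v'$ were in the $y$-tree too, \Cref{clm:walls}(c) would give $v'\in O$, contrary to the choice of $v$.
So $v'$ is in the $s$-tree, and $(*)$ applies with $\sigma$ and $W$.
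We have $D_{\tau'}\ge W$ at all multiples $\tau'$ of some $r^i\le rW/(2h)$.
Therefore $\sigma-\tau\le(h+1)r^i\le rW$, and $\tau$ lies in the shadow of $X$.

\emph{The shadows are short.}
Consider a jump with $\nu$ distinct labels, and a multiple $\sigma$ of $k$ with $a+k<\sigma<b-k$.
By (F2), the interior of the jump has a subpath from a vertex $u$ with $t(u)<\sigma$ to a vertex $u'$ with $t(u')>\sigma$, all of whose rounds are within $1$ of $\sigma/k$.
In the step at time $\sigma$ we have $u'\notin B$ by (F1), while $\hgt(u')>h$.
Hence $\lambda(u')>k$, and so $\dist(u,u')>k$.
By \Cref{clm:coord}(a), the subpath has at least $k/r^2$ labels.
Each label is counted for at most three values of $\sigma$, which gives $b-a\le3r^2\nu+3k$.

An inner jump also has weak diameter at least $W/2$, so $W\le2r^2\nu$.
Its shadow thus contains at most $3r^3\nu$ times.
Choose a minimal family of shadows of inner jumps with the same union as all of them.
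Every time lies in at most two members, and each member is longer than $k$, so every round meets at most four.
Labels record rounds, so the corresponding numbers $\nu$ sum to at most $4m$.
All shadows together therefore contain at most
\[
12r^3m+2\big(3r^2m+(h+5)k\big)<pr^6/2
\]
times, a contradiction.
\end{claimproof}

\begin{claim}\label{clm:classes}
The core vertices of $H$ belong to at most $2L$ classes.
\end{claim}
\begin{claimproof}
At most $L$ classes have the phase of $U$.
Let $z\in H$ be a core vertex of a later phase $j$, removed in round $\rho$ of a region $U'$, and put $a=\val(\rho)$.
The subgraph $H$ leaves $U'$, and $z$ has height greater than $k$.
So $H$ contains a path from $z$ that reaches distance $k/4$ from $z$ and never exceeds it.
This path has at least $k/(4r^2)$ labels.
Each of them determines $j$, by \Cref{clm:coord}(d).

Every vertex $v$ of the path has its round in $U'$ within $r^{a+1}$ of $\rho$.
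For $a=n$ this follows from (F2).
For $a<n$, suppose that a time $\rho'k$ with $\val(\rho')>a$ lies strictly between $t_{U'}(z)$ and $t_{U'}(v)$.
At that time, the later of the two vertices has $\lambda\le k/4$ and height at least $\theta_\rho-k/4\ge\theta_{\rho'}+k/4$.
So it lies in $B$, contrary to (F1).

Since $r^n$ divides $L$, each label is counted for at most $2r+1$ classes with a given value of~$a$.
The number of classes of later phases is thus at most $m\cdot4r^2(n+1)(2r+1)/k\le L$.
\end{claimproof}

\begin{proof}[Proof of \Cref{thm:planar}]
We may assume that $G$ is connected.
Take the colouring of \Cref{lem:main}, and give $g_0$ a new colour.
Let $H$ be a connected subgraph with at most $p$ colours; we may assume that $g_0\notin H$.
Consider the last step whose graph contains $H$.
Its walls meet $H$.
By (I) and \Cref{clm:time}, it is recent for every vertex of $H$.
So alternative (III)(a) gives a colour that occurs exactly once.

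In alternative (III)(b), the candidates share one polynomial.
Distinct classes in $H$ have distinct polynomials, which agree in at most two points.
Since $4L<q/(7r^4)$, \Cref{clm:classes} gives a candidate $u$ such that $f_u$ agrees at $x(u)$ with the polynomial of no other class in~$H$.
By (II), a vertex of $H$ with the colour of $u$ is a core vertex of the class of $u$.
By \Cref{clm:time}, it is removed in the same step as $u$.
By (III)(b), it is $u$ itself.

Thus $\chi_p(G)\le p^{5/2+45/(2n)}+1$ for $p=r^{2n}$.
Given $\varepsilon$, choose $n$ with $45/(2n)\le\varepsilon$.
Consecutive admissible values of $p$ have bounded ratio, and $\chi_p$ is nondecreasing in $p$.
The bound follows for all $p$.
\end{proof}

It remains to prove the main lemma.

\begin{proof}[Proof of \Cref{lem:main}]
We first group the vertices of each step into packets, within which the vertices required by (III) will be found.
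Then we give every vertex a small random set of options, and choose among them greedily.

\subparagraph{Packets.}
Fix a step with walls $W_1,\dots,W_N$.
Its core vertices form a tree with root $y$.
Attach each index $i\in[N]$ as a leaf below the last core vertex of $W_i$, or below $y$ if there is none.
The leaves below a core vertex are the indices of the walls through it, and they form an interval.
So the tree is naturally ordered.
Put $F_\kappa=3(4m)^\kappa$ for $0\le\kappa\le n+1$.

A \emph{packet} is a set of vertices removed in the step.
It has a \emph{territory}, which is an interval of positions, and a \emph{type}.
Some types are \emph{guarded}.
We use two families of packets.

\emph{Wall packets.}
Let $\ell$ be least with $2^\ell>mF_1$.
The \emph{rank} of the index $i$ is the largest $a\le\ell$ such that $2^a$ divides $i$.
Any interval of fewer than $2^\ell$ indices has a unique index of highest rank.
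Each vertex that lies on at least one and fewer than $F_1$ walls is put in the packet of the highest-ranked of them.
The packet of an index $i$ of rank $a$ has territory $[i-2^a,i+2^a-1]$.
Its type is $a$, together with the parity of $i/2^\ell$ if $a=\ell$.
These types are guarded, and territories of the same type are disjoint.

\emph{Cell packets.}
For $0\le\kappa\le n$, split the depths $1,\dots,k$ into $r^\kappa$ intervals of equal length, the \emph{$\kappa$-blocks}.
For a $\kappa$-block $I$ with $\kappa\ge1$, let $\hat I$ be the $(\kappa-1)$-block that contains it.

We define sets $M(I)\subseteq[N]$ of \emph{markers}.
For the $0$-block, $M(I)=[N]$.
For $\kappa\ge1$, treat the $\kappa$-blocks in order of depth.
Let $M(I)$ be a maximal subset of $M(\hat I)$ that contains the markers of the preceding $\kappa$-block and has at most $F_\kappa$ markers below each core vertex of depth $\max I$.
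The preceding marker set meets these requirements, so $M(I)$ exists.
Let $c_I(v)$ be the number of markers of $M(I)$ in the subtree of a node $v$.

For $\kappa\ge1$ and a power of two $\mu$, we refine a partition of $\{0,\dots,N\}$ into intervals, starting from the trivial one.
At each $\kappa$-block $I$ in turn, while some part has at least $3\mu$ markers of $M(I)$, we split it into three intervals with at least $\mu$ markers each.
Boundaries are inserted in consecutive pairs, so they can be painted red and blue, permanently, in such a way that they alternate.
The red boundaries present after treating $I$ cut $\{0,\dots,N\}$ into the \emph{red cells} of $I$, and the blue ones into the \emph{blue cells}.
Each cell has fewer than $6\mu$ markers, and the cells of one colour refine those of earlier $\kappa$-blocks.
An interval with fewer than $\mu$ markers crosses at most one boundary, and so lies in a cell.

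Let $Z$ be such a cell, and let $\sigma\le F_{n+1}$ be a power of two with $\sigma\le\mu\le pr^2\sigma$.
We form the packet of all core vertices $v$ such that
\[
\delta(v)\in\hat I,\qquad \sigma\le c_I(v)<2\sigma,\qquad\text{and all leaves below $v$ lie in $Z$}.
\]
Its territory is $Z$.
Its type consists of $\kappa$, $\mu$, $\sigma$, the colour of $Z$, and the place of $I$ among the $r$ blocks in $\hat I$.
The type is guarded if $\mu\le q\sigma$.
The packet is a union of at most $6\mu/\sigma$ downward paths.

There are fewer than $r^2$ types in total, and each vertex lies in at most one packet of each type.

\subparagraph{Strands.}
We partition the core vertices of the step into downward paths, called \emph{strands}.
Order the blocks with $\kappa\geq1$ by increasing $\kappa$, breaking ties arbitrarily.
A block $I$ \emph{claims} a core child $u'$ of a core vertex $u$ if $\delta(u)\in\hat I$ and $c_I(u),c_I(u')\in[\sigma,2\sigma)$ for some power of two $\sigma\le F_{n+1}$.
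Each block claims at most one child of $u$.
The strand through $u$ continues to the child claimed by the first block that claims one.
If no child is claimed, it continues to an arbitrary core child, provided there is one.

Consider a downward path in a cell packet of a block $I$.
If it goes from $u$ to $u'$ and the strand does not, then an earlier block $I'$ claims a sibling of $u'$.
So $c_{I'}$ falls below its current range $[\sigma',2\sigma')$.
At most $nr$ blocks $I'$ can occur, each $O_n(\log p)$ times.
Hence the path meets at most $r^2$ strands, and the packet meets at most $6r^2\mu/\sigma$ strands.

\subparagraph{Options.}
A colour will be a tuple (kind, sheet, row, column, tie-breaker).
The \emph{sheet} of a core vertex $v$ is $\big(x(v),f_v(x(v))\big)$, and each of the other two kinds has a single sheet.
This ensures (II).
There are $S$ rows, $T$ columns and $2\beta r^{10}+1$ tie-breakers, as follows.
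\[
\begin{array}{l|ccc}
\text{kind}&S&T&\beta\\\hline
\text{rim}&pLr^4&pr^4&r^4\\
\text{ordinary}&pr^4&pr^4&kr^7\\
\text{core}&pr^4&kr^4&r^2
\end{array}
\]
With $q^2\le4pr^{24}$ core sheets, this gives at most $p^{5/2}r^{45}$ colours.

Each label will receive a value $\zeta\in[p^5]$.
Each strand and each wall will receive a pair $(x,\eta)\in\mathbb F_q\times[p^5]$.
A core vertex uses the pair of its strand, which defines $x(v)$.
Any other vertex uses the pair of the first wall through it.
For a vertex $v$ removed at time $\tau$, put
\[
\text{name}(v)=(\ph(v)\bmod m,\ \text{coordinates},\ \zeta),\qquad
\text{tag}(v)=(\ph(v)\bmod m,\ \tau\bmod kL,\ x,\ \eta).
\]

\begin{claim}\label{clm:expander}
Let $\Xi$ be a set of size $p^{O_n(1)}$, and let $k\le K\le p^2$.
Each element of $\Xi\times[p^5]$ can be given a tuple of $r^3$ \emph{options} in $[K]$ such that:
\begin{enumerate}[(a)]
\item for each $\xi\in\Xi$, any given element of $[K]$ is an option for at most a fraction $2r^3/K$ of $\{\xi\}\times[p^5]$;
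\item for each $Z\subseteq[K]$ with $|Z|\le K/r^3$, at most $|Z|$ elements have at least $r/4$ options in $Z$.
\end{enumerate}
\end{claim}
\begin{claimproof}
Choose all options independently and uniformly.
By the Chernoff bound, (a) fails with probability $o(1)$.
In (b), a given element has $r/4$ options in $Z$ with probability at most $\binom{r^3}{r/4}r^{-3r/4}\le1/(r/4)!\le p^{-8}/|\Xi|$.
So (b) fails with probability at most $\sum_{z\geq1}p^{2z}p^{-3(z+1)}=o(1)$.
\end{claimproof}

For each kind, we use \Cref{clm:expander} to give row options to all possible names and column options to all possible tags.
Rim and ordinary vertices share the assignment of column options.
Every vertex will take its row and its column from these options.
The next two claims hold however this is done.

\begin{claim}\label{clm:labels}
The values $\zeta$ can be chosen so that (I) holds.
\end{claim}
\begin{claimproof}
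Call two labels adjacent if they occur on adjacent vertices.
Their words then differ in length by at most one.
They agree before the last entry of the shorter word, and by (F2) they differ by at most $1$ modulo $L$ in that entry.
So, for some $\Delta=O_n(1)$, a label has at most $\Delta$ neighbours whose word is not longer.
It has at most $\Delta L$ further neighbours, and these are all rim labels.

Choose the values $\zeta$ independently and uniformly.
A connected set of $m$ labels is \emph{bad} if some $p$ pairs (kind, row) include an option of each of its labels.
If no set is bad, then (I) holds.
There are at most $(3p^2)^p$ choices of the pairs.
For a fixed choice, a label has an option among them with probability at most $2/r$, and at most $2/(rL)$ if it is a rim label.
These bounds sum to at most $4\Delta/r$ over the neighbours of any label.
Summing over ordered spanning trees, the bad events involving a given label have total probability at most
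\[
(3p^2)^p\cdot4^m(4\Delta/r)^{m-1}<1/(8m).
\]
The local lemma applies.
\end{claimproof}

Let $H$ be a connected subgraph of the graph of a step.
Its \emph{front} consists of the topmost core vertices of the step that lie in $H$, and of the indices in $J(H)$ that lie below none of them.
The leaf intervals of the elements of the front partition $J(H)$.

\begin{claim}\label{clm:tags}
The pairs $(x,\eta)$ can be chosen so that the following hold in every step.
\begin{enumerate}[(a)]
\item Among the strands that meet a cell packet, at most $r+6r^3\mu/(\sigma q)$ share a value of $x$, and at most $r$ share a value of $\eta$.
\item If $H$ has at most $p$ colours, then its front has fewer than $m$ elements.
\end{enumerate}
\end{claim}
\begin{claimproof}
Choose the pairs independently and uniformly.
A cell packet involves at most $6pr^4$ pairs, and by the Chernoff bound it violates (a) with probability at most $p^{6}2^{-r}$.
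Each strand meets at most $kr^2$ packets.

For (b), we count sequences of $m$ nodes of the tree whose leaf intervals follow one another without gaps.
If the only child of a core vertex is a core vertex, then the two lie on the same strand, and we identify them.
After this, a sequence and its ancestors span a subtree with $O(m+k)=O(m)$ nodes.
This subtree can be traversed by moves to a parent, to a neighbouring sibling, or to a first or last child.
So at most $2^{O(m)}$ sequences contain a given node.

Take $m$ consecutive elements of a front.
The core vertices among them lie on distinct strands.
For each index $i$ among them, $H$ has a vertex on $W_i$ that is not a core vertex, and this vertex uses the pair of $W_{i-2}$, $W_{i-1}$ or $W_i$.
At the cost of a factor $3^m$, we have thus specified at least $m/3$ independent pairs, each of which offers a column used in $H$ (with the same value of $x$, in the case of a strand).
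There are at most $(2p^2)^p$ possibilities for the columns and values of $x$ used in $H$.
For a fixed possibility, each pair qualifies with probability at most $2/r$, by \Cref{clm:expander}(a).
So the events of this form that involve a given pair have total probability at most $k\,2^{O(m)}(2p^2)^p(2/r)^{m/3}$.

For every pair, the two totals are together far smaller than $1/(48pr^4)$.
The local lemma applies with $D=6pr^4$.
\end{claimproof}

\subparagraph{Choosing among the options.}
Let $u\ne v$ have the same kind and sheet, with $\dist(u,v)\le P$.
We say that $v$ \emph{sees} $u$ if $u$ lies in a packet whose territory contains the position of $v$ in the step of that packet, and this packet either belongs to the own step of $v$ or is a guarded packet of a step recent for $v$.

\begin{claim}\label{clm:balance}
Rows and columns can be chosen from the options so that every vertex sees at most $\beta r^{10}$ vertices that have its own row and column.
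\end{claim}
\begin{claimproof}
Fix the clusters of \Cref{thm:nagata} for $w=2P$.
A ball of radius $P$ meets at most three of them.
The \emph{epoch} of a phase $j$ is $\lfloor j/m\rfloor$, and that of a time $\tau$ is $\lfloor\tau/(kL)\rfloor$.
Order all vertices by phase, then by the time of their own step, then by depth, and then arbitrarily.

A \emph{list} is specified by a vertex $v$, a type, a kind, a sheet, a cluster, a phase epoch and a parity.
It consists of the vertices of that kind, sheet and cluster that lie in packets of that type whose territory contains the position of $v$.
For an unguarded type, only the own step of $v$ is used.
For a guarded type, we use every region $U\ni v$ of the given phase epoch.
In it we use the steps whose graph contains $v$ and whose time epoch is $e-1$ or $e$, whichever has the given parity, where $e$ is the epoch of $t_U(v)$.
The vertices seen by $v$ are covered by at most $12r^2$ lists.

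If $u$ belongs to a list, then \emph{the part of the list before $u$ depends only on $u$ and the type}.
Indeed, $u$ determines which earlier steps are used, and $u$ and $v$ have the same position in each of them.
In the own step of $u$, the only earlier packets in the list are the cell packets of earlier blocks whose territories contain the territory of the packet of $u$.

So $u$ has fewer than $r^2$ such initial parts.
It has $r^6$ options (row, column), counted with multiplicity.
For each initial part we discard the $r^4$ options most often used in it, and we give $u$ a remaining option.
We show that no pair (row, column) is used more than $\beta r^7$ times in any list.
This proves the claim.

First we check the following bounds for every list.
\begin{quote}
$(**)$ The list has at most $\beta ST$ vertices.
At most $\beta T$ of them share a name, at most $\beta S$ share a tag, and at most $\beta$ share both.
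\end{quote}
A list involves at most $m$ phases.
Within it, a name determines the phase and a tag determines the step.
\begin{itemize}
\item \emph{Rim.}
Each step contributes at most two vertices, as they lie on a single wall.
So each phase contributes at most $2kL\le\beta T$.
\item \emph{Ordinary.}
A step at time $\tau$ contributes at most $\min\{2D_\tau,\,4c_0P+2\}$ vertices, all on one wall.
So each phase contributes at most
$\sum_{i<n}(kL/r^i)\,4hr^i+L(4c_0P+2)\le\beta T$.
By \Cref{clm:coord}(b), at most $2k+4c_0P/k+4\le\beta$ vertices of one step share a name.
\item \emph{Core.}
The full steps of one time epoch have distinct rounds modulo $L$.
As the sheet is fixed, at most one step of each phase contributes.
By \Cref{clm:tags}(a), it contributes at most $7r^3$ vertices of each depth if the type is guarded.
If the type is unguarded, it is the only step, and it contributes at most $7kr^5$ vertices of each depth.
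By \Cref{clm:coord}(c), the name determines the depth.
At most $r$ vertices of one depth share a tag.
\end{itemize}
In each case $(**)$ follows from the table.

Next, let $Z\subseteq[S]\times[T]$ with $|Z|\le ST/r^6$.
Call a vertex of the list \emph{trapped} if at least $r^4$ of its options lie in $Z$.
We show that at most $2\beta r^3|Z|$ vertices are trapped.
A trapped vertex has at least $r/2$ row options in each of which at least $r/2$ of its column options fall in $Z$.
Call a row \emph{dense} if it contains more than $T/r^3$ elements of $Z$.
There are at most $r^3|Z|/T\le S/r^3$ dense rows.
By \Cref{clm:expander}(b) and $(**)$, at most $\beta r^3|Z|$ vertices have at least $r/4$ dense row options.

For a tag $\gamma$, let $Z_\gamma$ be the set of rows that are not dense and in which at least $r/2$ column options of $\gamma$ fall in $Z$.
Applying \Cref{clm:expander}(b) in each row gives $\sum_\gamma|Z_\gamma|\le|Z|$.
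Every remaining trapped vertex with tag $\gamma$ has at least $r/4$ row options in $Z_\gamma$.
If $|Z_\gamma|\le S/r^3$, there are at most $\beta|Z_\gamma|$ such vertices, again by \Cref{clm:expander}(b).
Otherwise there are at most $\beta S\le\beta r^3|Z_\gamma|$.
Summing over $\gamma$ gives the asserted bound.

Finally, let $Z^{(i)}$ be the set of pairs used more than $i\beta r^6$ times in the list.
Then $|Z^{(1)}|\le ST/r^6$.
Each pair in $Z^{(i+1)}$ was taken by at least $\beta r^6$ vertices when it had already been used more than $i\beta r^6$ times.
By the discarding rule, these vertices are trapped by $Z^{(i)}$.
Hence $|Z^{(i+1)}|\le2r^{-3}|Z^{(i)}|$, and $Z^{(r)}$ is empty.
\end{claimproof}

Join two vertices if one sees the other and they have the same row and column.
By \Cref{clm:balance}, this graph has an orientation of out-degree at most $\beta r^{10}$.
So it has a proper colouring with $2\beta r^{10}+1$ colours, which we use as the tie-breakers.
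Now every vertex differs in colour from all the vertices it sees.

\subparagraph{Verification of (III).}
Fix $H$ and a step as in (III), and let $J(H)=[a,b]$.
By (I), the weak diameter of $H$ is less than $P$.
By \Cref{clm:tags}(b), its front has fewer than $m$ elements.
All positions on $H$ lie in $[a-1,b]$.
So (III)(a) holds as soon as $H$ meets a guarded packet whose territory contains $[a-1,b]$.

Suppose first that every vertex of the front lies on fewer than $F_1$ walls.
Then so does every vertex of $H$, and $|J(H)|<2^\ell$.
Let $i$ be the index of highest rank in $J(H)$.
Any vertex of $H$ on $W_i$ belongs to the wall packet of $i$, whose territory contains $[a-1,b]$.
This gives (a).

Otherwise we choose nested blocks $I_0\supset I_1\supset\cdots$, where $I_\kappa$ is a $\kappa$-block.
Say that an element of the front is \emph{in} a block if it is a vertex whose depth lies in that block.
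Before choosing $I_\kappa$ we maintain the following, which holds for $\kappa=1$:
some element in $I_{\kappa-1}$ has $c_{I_{\kappa-1}}\ge F_\kappa$, and every element not in $I_{\kappa-1}$ has $c_{I_{\kappa-1}}\le F_{\kappa-1}$.

Let $I_\kappa$ be the first $\kappa$-block that holds an element $u$ with $c_{I_{\kappa-1}}(u)\ge F_\kappa$.
By maximality, either $M(I_\kappa)$ keeps all the markers of $M(I_{\kappa-1})$ below $u$, or it has $F_\kappa$ markers below a vertex of depth $\max I_\kappa$ in the subtree of $u$.
So $c_{I_\kappa}(u)\ge F_\kappa$.
Every element not in $I_\kappa$ has $c_{I_\kappa}\le F_\kappa$.
For vertices of smaller depth this follows from the choice of $I_\kappa$, for vertices of larger depth from the definition of the markers, and for indices it is trivial.
If some element has $c_{I_\kappa}\ge F_{\kappa+1}$, we continue, and otherwise we stop.
We stop with $\kappa\le n$, since an $n$-block is a single depth.

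Let $I=I_\kappa$ be the last block, and let $\mu_0=|J(H)\cap M(I)|\ge F_\kappa$.
The values of $c_I$ on the front sum to $\mu_0$.
The elements not in $\hat I$ contribute at most $mF_{\kappa-1}\le\mu_0/4$, and those with $c_I<\mu_0/(4m)$ contribute at most $\mu_0/4$.
The remaining values fall into $O(\log p)$ ranges $[\sigma,2\sigma)$, where $\sigma\le F_{n+1}$ is a power of two.
Choose the range with the largest contribution, and let $A$ be the set of the remaining vertices in it.
Let $\mu$ be the least power of two above $\mu_0+1$.
Then
\[
1\le\mu/\sigma\le r|A|\le pr^2 .
\]
The interval $[a-1,b]$ has fewer than $\mu$ markers, so it lies in a cell of $I$.
The corresponding packet contains $A$.

If this packet is guarded, we have (a).
Otherwise $\mu>q\sigma$.
The vertices of $A$ lie on distinct strands, so by \Cref{clm:tags}(a) at most $7r^3\mu/(\sigma q)$ of them share a value of $x$.
Since $|A|\ge\mu/(\sigma r)$, they have at least $q/(7r^4)$ distinct values.
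Each of them is seen by every other vertex of $H$ of the same kind and sheet that is removed in this step.
This is (b), and the lemma is proved.
\end{proof}

\section{Proving the bound for graphs on surfaces}

The passage to surfaces uses one more feature of the planar colouring: it limits the weak diameter of subgraphs with few colours.

\begin{claim}\label{clm:diam}
With the parameters of the previous section, every planar graph has a $p$-centered colouring with at most $p^{5/2}r^{45}+1$ colours in which every connected subgraph with at most $p$ colours has weak diameter at most $2P$.
\end{claim}
\begin{claimproof}
Colour each component as in the proof of \Cref{thm:planar}.
If $H$ is connected and has at most $p$ colours, then every component of $H-g_0$ has weak diameter less than $P$.
\end{claimproof}

\begin{proof}[Proof of \Cref{thm:genus}]
Let $G$ be connected and of Euler genus $g$, and fix a BFS layering of~$G$.
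By \cite{DJMMUW}, there is a set $Z$ with at most $2g$ vertices in each layer such that $G-Z$ is planar.
Colour $G-Z$ by \Cref{clm:diam}.
Put $K=p(2P+2)+1$.
Colour $Z$ with $2gK$ new colours, so that the colour of a vertex determines its layer modulo $K$, and vertices of one layer get distinct colours.

Let $H$ be a connected subgraph with at most $p$ colours.
We may assume that it meets $Z$.
The components of $H-Z$ have weak diameter at most $2P$.
So, among the layers that meet $H\cap Z$, successive ones are at most $2P+2$ apart.
If there were $p+1$ such layers, the first $p+1$ would be distinct modulo $K$ and would give $p+1$ colours.
Hence there are at most $p$ of them, and they are distinct modulo $K$.
Every vertex of $H\cap Z$ therefore has a colour that occurs once in $H$.
Since $K=O(p^2r^3)$, we finish by choosing $n$ and $r$ as before.
\end{proof}

\section{Conclusion}

We have lowered the exponent in the upper bound for centered colourings of planar graphs from $3$ to $5/2$.
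This does not determine the true exponent, and we do not claim that $5/2$ is tight.
The value is a natural limit for the present proof.
Cutting at height $k$ costs about $p^2k$ colours, while the sheets needed above that height cost about $p^3/k$.

We have not tried to replace the factor $p^{o(1)}$ by a polylogarithmic one, or to compute the colouring efficiently.
It would also be interesting to know whether the saving extends to other classes with product structure that are close to planar, such as $K_{3,t}$-minor-free graphs.

\end{document}
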